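\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LLL}{\mathfrak{L}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\dr}{\mathsf{dr}}
\newcommand{\pb}{\mathsf{pb}}
\newcommand{\pf}{\mathsf{pf}}
\newcommand{\git}{/\!\!/}
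\newcommand{\phim}[1]{\phi^{\mathrm{mon}}_{#1}}
\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\let\wt=\widetilde
\let\ol=\overline

\title{Deformed dimensional reduction without quasihomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasihomogeneous function $g=f+\sum s_jt_j$, a theorem of Davison and P\u adurariu identifies a direct image of the vanishing cycles of $g$ with one of the vanishing cycles of $f$ on the zero locus of $s$. We prove a dimensional reduction formula with no homogeneity assumption. It implies their theorem, and gives necessary and sufficient conditions for their comparison map to be an isomorphism. When $s$ is the moment map of a reductive group and $f$ is any invariant function, we show that the comparison map is an isomorphism over the affine quotient. This extends deformed dimensional reduction, and the resulting formula for BPS cohomology, to preprojective algebras with arbitrary potentials.
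\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Dimensional reduction eliminates from a potential the variables in which it is linear, and underlies many calculations in cohomological Donaldson--Thomas (DT) theory. Our subject is its deformed version, and what remains of it in the absence of a torus action.

\subsection{Deformed dimensional reduction}
Let $Y$ be a complex variety, $f$ a regular function on $Y$, and $s$ a section of a vector bundle $E$ of rank $m$. Write $\rho\colon\ol Y=\Tot(E^\vee)\to Y$ for the projection, and set
\[
g(y,t)=f(y)+\langle s(y),t\rangle .
\]
Let $Z\subset Y$ be the zero locus of $s$, let $Z_0=Z\cap f^{-1}(0)$, and let $i\colon\ol Z=\rho^{-1}(Z)\hookrightarrow\ol Y$ be the inclusion. For a constructible complex $F$ on $Y$, the unit $\mathrm{id}\to i_*i^*$ induces a morphism
\begin{equation}\label{drdef}
\dr_F\colon\rho_!\varphi_g\rho^*F\longrightarrow\rho_!\varphi_gi_*i^*\rho^*F\cong\varphi_{f|_Z}(F|_Z)[-2m].
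\end{equation}
Davison and P\u adurariu ask the following.

\begin{question}[{\cite[Question 1.1]{DP}}]\label{mainq}
Is $\dr$ an isomorphism?
\end{question}

The main positive results of which we are aware are these.
\begin{enumerate}[(A)]
\item If $f=0$, then $\dr$ is an isomorphism. This is the undeformed theorem of Davison \cite[Thm.A.1]{Da17}; see also \cite{KiV}. It was globalized in \cite{KiG,KKPS}.
\item Let $Y=X\times\AA^{n-m}$ and $\ol Y=Y\times\AA^m$. Suppose that $g$ is quasihomogeneous of positive weight, for non-negative weights on the $n$ affine coordinates, and that $F$ is pulled back from $X$. Then $(Y\to X)_!\dr_F$ is an isomorphism. This is the main theorem of \cite{DP}: it is their Theorem 1.2, to which their Theorem 1.3 reduces locally on $X$.
\item If $Y$ is smooth and $s$ is transverse to the zero section, then reduction holds with constant coefficients for every $f$, by Cao, Okounkov, Zhou and Zhou \cite[Thm.C.1]{COZZ}.
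\end{enumerate}
Some hypothesis is needed. For $Y=\AA^1$ and $g=x^b+tx^a$ with $a,b\geq1$, the map $\dr_{\QQ}$ is invertible only if $b\geq a$ \cite[Sec.1.2]{DP}. Accordingly, recent applications such as \cite{BT,HJ} go through (B) or (C).

\subsection{Dimensional reduction for arbitrary deformations}
The variables $t$ can in fact always be eliminated. Consider the affine modification
\[
\wt Y=\{(y,u)\in\Tot(E)\colon s(y)=f(y)u\}\xrightarrow{\ \beta\ }Y .
\]
It contains $Z$ as the closed subvariety $\{u=0\}$. We denote this embedding by $\zeta$, and write $f$ also for $f\beta$. The target of \eqref{drdef} is obtained from $\beta^*F$ by first restricting along $\zeta$ and then taking vanishing cycles. Our first theorem says that the source is obtained by the same two operations in the opposite order.

\begin{theorem}\label{MainThm}
For all $Y$, $E$, $s$, $f$ and $F$ there is a natural isomorphism
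\[
\rho_!\varphi_g\rho^*F\cong\zeta^*\varphi_f\beta^*F[-2m],
\]
under which $\dr_F$ becomes the base change morphism $\zeta^*\varphi_f\beta^*F\to\varphi_{f|_Z}\zeta^*\beta^*F$, shifted by $-2m$. If $F$ is a complex of mixed Hodge modules, the same holds for monodromic mixed Hodge modules, with $\phim{}$ in place of $\varphi$ and $\otimes\LLL^m$ in place of $[-2m]$.
\end{theorem}

Thus $\dr_F$ fits into a distinguished triangle
\begin{equation}\label{triangle}
\DD(F)[-2m]\longrightarrow\rho_!\varphi_g\rho^*F\xrightarrow{\ \dr_F\ }\varphi_{f|_Z}(F|_Z)[-2m]\longrightarrow
\end{equation}
in which the \emph{defect} $\DD(F)$ is a complex of nearby cycles supported on $Z_0$; see \eqref{defect}. Its stalk cohomology at $y\in Z_0$ is $\HO^{*-1}(M_y,M_y\cap Z;F)$, where
\[
M_y=\{y'\in Y\colon\|y'-y\|<\epsilon,\ f(y')=\eta,\ \|s(y')\|<\epsilon|\eta|\},\qquad0<|\eta|\ll\epsilon\ll1 .
\]

\subsection{Exact criteria}
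The triangle \eqref{triangle} lets us answer Question \ref{mainq}. Part (1) below answers it as posed in \cite{DP}, for a morphism of functors. Parts (2) and (3) concern fixed coefficients.

\begin{theorem}\label{Criteria}
\begin{enumerate}[\upshape(1)]
\item The map $\dr_F$ is an isomorphism for every $F$ if and only if the function $|f|/\|s\|$ on $Y\setminus Z$ is bounded near each point of $Z_0$.
\item Let $Y$ be smooth and affine. The map $\dr_{\QQ_Y}$ is an isomorphism for every $f$ if and only if the zero scheme of $s$ is smooth.
\item Let $m=1$ and let $F$ be perverse. Then $\DD(F)$ is perverse. Hence $\dr_F$ is an isomorphism if and only if the stalks of its source and target have the same Euler characteristic at every point.
\end{enumerate}
\end{theorem}

If $Z$ is nowhere dense, the condition in (1) says that $f$ is integral over the ideal of $s$ at each point of $Z_0$ \cite{LT}. Part (2) gives a converse to (C). For constant coefficients, the condition in (3) can be read off from a log resolution (Corollary \ref{ACampo}). The numerical criterion in (3) already fails for $m=2$, and for larger $m$ even equality in the Grothendieck group of monodromic mixed Hodge modules is not enough (Example \ref{HigherRank}).

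Theorem \ref{MainThm} also implies (B), in a form that allows singular $Y$, weights of both signs on $Y$, and all equivariant coefficients.

\begin{theorem}\label{Torus}
Let $\GG_m$ act on an affine variety $Y$, and with non-negative weights on $\AA^m$. Suppose that $g$ has positive weight on $\ol Y=Y\times\AA^m$. Let $r\colon Y^+\to Y^0$ be the limit map from the attracting locus to the fixed locus. Then $r_!(\dr_F|_{Y^+})$ is an isomorphism for every $\GG_m$-equivariant $F$.
\end{theorem}

In the situation of (B) we may take $X$ affine. Then $Y^+=Y$ and $Y\to X$ factors through $r$, so (B) follows.

\subsection{Moment maps}
In DT theory, $s$ is typically a moment map. Its zero locus is singular, so by Theorem \ref{Criteria}(2) reduction fails for some $f$. However, the functions of interest are gauge invariant, and invariance turns out to be a complete substitute for quasihomogeneity.

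\begin{theorem}\label{Moment}
Let a reductive group $G$ act on a smooth affine symplectic variety $V$, with equivariant moment map $\mu\colon V\to\fg^*$. Let $X$ be a variety with trivial $G$-action, let $Y=X\times V$, and let $f$ be any $G$-invariant function on $Y$. Set $g=f+\langle\mu,t\rangle$ on $\ol Y=Y\times\fg$, and let $p\colon Y/G\to Y\git G$ be the map from the quotient stack to the categorical quotient. Then for every $F$ pulled back from $X$,
\[
p_!\dr_F\colon p_!\rho_!\varphi_g\rho^*F\longrightarrow p_!\varphi_{f|_Z}(F|_Z)[-2\dim G]
\]
is an isomorphism. The same holds for monodromic mixed Hodge modules.
\end{theorem}

The functor $p_!$ cannot be omitted; see Example \ref{SL2}.

\subsection{BPS invariants for preprojective algebras with arbitrary potentials}
Let $Q$ be a finite quiver, with double $\ol Q$ and preprojective algebra $\Pi_Q$. Adding a loop $\omega_j$ at each vertex of $\ol Q$ gives the tripled quiver $\wt Q$, with potential $\wt W=\sum_j\omega_j\sum_a[a,a^*]$. We write $\Mst_\gamma$ and $\Msp_\gamma$ for stacks and coarse spaces of $\gamma$-dimensional modules, and $\varpi\colon\Msp_\gamma(\wt Q)\to\Msp_\gamma(\ol Q)$ for the map forgetting the loops. BPS sheaves are recalled in \S\ref{Apps}.

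\begin{theorem}\label{Preproj}
For every potential $W'$ on $\ol Q$ and every dimension vector $\gamma\neq0$, there are isomorphisms
\begin{align}
\HO_c\big(\Mst_\gamma(\wt Q),\phim{\Tr(\wt W+W')}\QQ\big)&\cong\HO_c\big(\Mst_\gamma(\Pi_Q),\phim{\Tr(W')}\QQ_{\Mst_\gamma(\Pi_Q)}\big)\otimes\LLL^{\gamma\cdot\gamma},\label{PP1}\\
\varpi_!\BPS_{\wt Q,\wt W+W',\gamma}&\cong\phim{\Tr(W')}\BPS_{\Pi_Q,\gamma}\otimes\LLL^{1/2}.\label{PP2}
\end{align}
\end{theorem}

For quasihomogeneous $\wt W+W'$, the isomorphism \eqref{PP1} is part of \cite[Thm.1.6]{DP}, and the formula obtained by applying $\HO_c$ to \eqref{PP2} is announced in \cite[Sec.7.2]{DP}; see also \cite{HJ}. A general potential may have nonzero critical values. The theorem holds at each of them, since the proof allows us to subtract a constant from $\Tr(W')$.

\subsection{Relation to other work}
Kinjo \cite[Thm.4.1]{KiV} identifies the vanishing cycles of $\langle s,t\rangle$ with the Fourier--Sato transform of the specialization along $Z$; see also \cite{Sc}. One can think of Theorem \ref{MainThm} as an affine chart of that picture for the section $(f,s)$. Our proof is direct, and also identifies the map $\dr$.

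The proof of Theorem \ref{Moment} shows that $g$ has no vanishing cycles at infinity over $Y\git G$. This is a relative form of Sabbah's cohomological tameness \cite{Sa}. The rest of that proof is a sheaf version of the motivic argument in \cite[Sec.2.2]{DP}. The central torus that we use at infinity also appears in the support lemmas for BPS sheaves \cite{BDIKP,KiM}. We do not treat compatibility with Hall products, or symplectic stacks without a global Hamiltonian presentation.

\subsection{Conventions and notations}
Varieties are separated, reduced and of finite type over $\CC$, and functors are derived. Complexes on closed subvarieties are tacitly extended by zero. We normalize vanishing cycles by the triangle
\[
\varphi_fF\to F|_{f^{-1}(0)}\to\psi_fF\to,
\]
so that $\varphi_f$ and $\psi_f[-1]$ are perverse exact and $\varphi_0=\mathrm{id}$. For monodromic mixed Hodge modules, the functor $\phim f$, and the twists $\LLL=\HO_c(\AA^1,\QQ)$ and $\LLL^{1/2}$, we follow \cite[Sec.4]{DP}. For mixed Hodge modules on stacks we use \cite{Tu}. A morphism of such objects is invertible if the underlying morphism of constructible complexes is.

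\section{Vanishing cycles}
\subsection{Functoriality}
Let $f$ be a function on a variety $M$. A morphism $h\colon M'\to M$ gives natural transformations
\[
\pb_h\colon h^*\varphi_f\to\varphi_{fh}h^*,\qquad\pf_h\colon h_!\varphi_{fh}\to\varphi_fh_! .
\]
They are compatible with composition, and with each other in Cartesian squares. We use the following standard facts.
\begin{enumerate}[(V1)]
\item The map $\pb_h$ is invertible for $h$ smooth, and $\pf_h$ is invertible for $h$ proper. If $h$ is the projection $M\times\GG_m\to M$, then $\pf_h$ is invertible on complexes pulled back from $M$.
\item If $h$ is a closed embedding whose image contains $\{f\neq0\}$, then $\pb_h$ is invertible. Indeed, $\psi_fF$ depends only on $F|_{f\neq0}$.
\item Let $\upsilon$ be an invertible function on $M$, and $h$ the inclusion of a subvariety on which $\upsilon=1$. Then $h^*\varphi_{\upsilon f}\cong h^*\varphi_f$, compatibly with $\pb_h$.
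\end{enumerate}
For (V3), recall that $\varphi_fF$ is the restriction to $z=1$ of the complex $\varphi_{f/z}(F\boxtimes\QQ)$ on $M\times\GG_m$. The automorphism $(x,z)\mapsto(x,z/\upsilon(x))$ pulls $f/z$ back to $\upsilon f/z$, and is the identity over $M'$.

The functor $\phim f$ is defined by this same complex on $M\times\GG_m$, so (V3) holds for it too. The maps $\pb_h$ and $\pf_h$ also lift to $\phim f$, since they are built from adjunctions and from the commutation of vanishing cycles with smooth pullback and proper pushforward.

\subsection{Group actions}
Let $\GG_m$ act on an affine variety $M$, with attracting and repelling loci $M^\pm$ and limit maps $r^\pm\colon M^\pm\to M^0$. A complex $K$ is \emph{weakly equivariant} if its pullback along the action map is $\mathcal L\boxtimes K$ for a local system $\mathcal L$ on $\GG_m$. For such $K$, Braden's theorem \cite[Thm.1]{Br}, applied in an ambient representation, gives
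\begin{equation}\label{Braden}
r^+_!(K|_{M^+})\cong r^-_*(M^-\hookrightarrow M)^!K .
\end{equation}
The next lemma is a special case of the commutation of hyperbolic localization with vanishing cycles \cite{Ri,De}.

\begin{lemma}\label{Contract}
Suppose that $M^+=M$. Write $r=r^+$, and let $e\colon M^0\to M$ be the inclusion. If $f$ is invariant and $K$ is equivariant, then $\pb_e$ and $\pf_r$ are invertible on $K$.
\end{lemma}
\begin{proof}
The map $r_*\to e^*$ is invertible on conic complexes \cite[Prop.3.7.5]{KS}. Write $\varepsilon$ for the base change of $\exp\colon\CC\to\CC$ along $f$, on $M$ and on $M^0$. Then
\[
e^*\varepsilon_*\varepsilon^*K\cong r_*\varepsilon_*\varepsilon^*K\cong\varepsilon_*\varepsilon^*r_*K\cong\varepsilon_*\varepsilon^*e^*K .
\]
Restricting to $f=0$ shows that $\pb_e$ and $\varphi_fr_*K\to r_*\varphi_fK$ are invertible. Verdier duality gives the claim for $\pf_r$.
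\end{proof}

Now let a reductive group $G$ act on an affine variety $M$, let $q\colon M/G\to M\git G$ be the natural map, and let $f$ be invariant. The Verdier dual of a theorem of Kinjo \cite[Cor.A.2]{KiD} is a natural isomorphism
\begin{equation}\label{Kinjo}
q_!\varphi_f\cong\varphi_fq_! .
\end{equation}
The complexes $q_!F$ are only bounded above. The functors that we apply to them have finite amplitude, so the statements above apply to them by truncation.

\section{Cohomological dimensional reduction for arbitrary deformations}
We first construct the isomorphism of Theorem \ref{MainThm} as a morphism. Let $\widehat Y=\wt Y\times_Y\ol Y$, with projections $b$ to $\ol Y$ and $\wt\rho$ to $\wt Y$. Let $\ol\zeta\colon\ol Z\to\widehat Y$ be the inclusion of $\{u=0\}$, so that $i=b\ol\zeta$. Write $\rho_Z\colon\ol Z\to Z$ for the projection.

The map $(\rho,g)\colon\ol Y\to Y\times\AA^1$ is smooth away from $\ol Z$, so $\varphi_g\rho^*F$ is supported on $\ol Z$. Hence $\dr_F$ is obtained by applying $\rho_{Z!}$ to $\pb_i$, which is the composite
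\begin{equation}\label{factor}
i^*\varphi_g\rho^*F\xrightarrow{\ \ol\zeta^*\pb_b\ }\ol\zeta^*\varphi_{gb}\wt\rho^*\beta^*F\xrightarrow{\ \pb_{\ol\zeta}\ }\varphi_{gi}i^*\rho^*F .
\end{equation}
On $\widehat Y$ we have
\[
gb=f\cdot(1+\langle u,t\rangle),
\]
and the second factor equals $1$ on $\ol Z$. By (V3) and the smoothness of $\wt\rho$, the second arrow in \eqref{factor} is the pullback along $\rho_Z$ of $\pb_\zeta\colon\zeta^*\varphi_f\beta^*F\to\varphi_{f|_Z}(F|_Z)$. Applying $\rho_{Z!}$ to the first arrow, we obtain
\begin{equation}\label{kappa}
\kappa_F\colon\rho_!\varphi_g\rho^*F\to\zeta^*\varphi_f\beta^*F[-2m],\qquad\dr_F=\pb_\zeta[-2m]\circ\kappa_F .
\end{equation}
This construction works equally for $\phim{}$. So it remains to prove that $\kappa_F$ is invertible for constructible $F$. Both sides are supported on $Z_0$. We begin with two opposite cases.

\begin{lemma}\label{CaseOne}
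If $f=\langle s,a\rangle$ for a section $a$ of $E^\vee$, then $\kappa_F$ is an isomorphism.
\end{lemma}
\begin{proof}
We have $g=\langle s,t+a\rangle$, so after translating $t$ the map $\dr_F$ is invertible by (A). On $\wt Y$ we have $f\cdot(1-\langle u,a\rangle)=0$. Thus $f$ vanishes on a neighbourhood of $\zeta(Z)$, and $\pb_\zeta$ is invertible. Now use \eqref{kappa}.
\end{proof}

\begin{lemma}\label{CaseTwo}
Let $y\in Z_0$. If $s=fu_0$ for a section $u_0$ of $E$ with $u_0(y)=0$, then $\kappa_F$ is an isomorphism on stalks at $y$.
\end{lemma}
\begin{proof}
The section $u_0$ defines a section $\sigma\colon\ol Y\to\widehat Y$ of $b$. It is a closed embedding, and its image contains $\{f\neq0\}$, hence contains $\{gb\neq0\}$. So $\pb_\sigma$ is invertible by (V2). Since $\pb_\sigma\circ\sigma^*\pb_b$ is the identity, $\pb_b$ is invertible on stalks along the image of $\sigma$. This image contains $\ol\zeta(\rho^{-1}(y))$, because $u_0(y)=0$. The lemma follows by base change for $\rho_{Z!}$.
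\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $h\colon Y_1\to Y$ be proper, and pull $E$, $s$ and $f$ back to $Y_1$. The spaces $\ol Y$, $\wt Y$, $\widehat Y$ and $Z$ are compatible with base change. By (V1) and proper base change, $\kappa_{h_*F_1}$ is therefore invertible whenever $\kappa_{F_1}$ is.

Take $h$ to be the blowup of the ideal generated by $f$ and the components of $s$. It is an isomorphism over $Y\setminus Z_0$, so the cone of $F\to h_*h^*F$ is a direct image from $Z_0$. On $Z_0$ we have $f=0$, and Lemma \ref{CaseOne} applies. It thus suffices to treat $h^*F$, and we may assume that the ideal $(f,s_1,\dots,s_m)$ is invertible.

Near a point $y\in Z_0$, this ideal is generated by one of $f,s_1,\dots,s_m$. If some $s_j$ generates it, then Lemma \ref{CaseOne} applies near $y$. Otherwise $f$ generates it and no $s_j/f$ is a unit at $y$, so Lemma \ref{CaseTwo} applies.
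\end{proof}

\section{The defect}
\subsection{The defect and its monodromy}
Set $Y^\times=\{f\neq0\}$ and $Y^\circ=Y^\times\setminus Z$. The map
\[
k\colon Y^\times\to\wt Y,\qquad y\mapsto(y,s(y)/f(y))
\]
is an affine open embedding with image $\{f\neq0\}$. Let $F^\circ$ be the extension by zero of $F|_{Y^\circ}$ to $Y^\times$. If $j$ is the open complement of $\zeta$, the fibre of $\pb_\zeta$ is $\zeta^*\varphi_fj_!j^*\beta^*F$. Since $\zeta^*j_!=0$, this equals
\begin{equation}\label{defect}
\DD(F):=\zeta^*\psi_f(k_!F^\circ)[-1],
\end{equation}
and Theorem \ref{MainThm} gives the triangle \eqref{triangle}. The complex $\DD(F)$ depends only on $F|_{Y^\circ}$, and $\DD$ commutes with proper direct images.

In the rest of this section we extend coefficients to $\CC$ where necessary. This affects neither vanishing nor perversity. Let $\mathsf m$ be the monodromy automorphism of $\DD(F)$.

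\begin{lemma}\label{Wang}
For each $\lambda\in\CC^*$ there is a rank one local system $\mathcal L_\lambda$ on $\GG_m$ and a distinguished triangle
\[
\DD(F)\xrightarrow{\ \mathsf m-\lambda\ }\DD(F)\longrightarrow\zeta^*R_\lambda\longrightarrow,\qquad R_\lambda=k_*(F^\circ\otimes f^*\mathcal L_\lambda).
\]
\end{lemma}
\begin{proof}
Choose $\mathcal L_\lambda$ so that tensoring with $f^*\mathcal L_\lambda$ multiplies the monodromy of nearby cycles by $\lambda^{-1}$. The Wang triangle identifies $R_\lambda|_{f=0}$ with the fibre of $\mathsf m-\lambda$ on $\psi_f(k_!F^\circ)$. Apply $\zeta^*$, and note that $\zeta^*R_\lambda$ vanishes where $f\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Torus}]
Let $g$ have weight $d>0$, and let $t_j$ have weight $w_j\geq0$. Then $f$ has weight $d$ and $s_j$ has weight $d-w_j$. So $\GG_m$ acts on $\wt Y$, with $u_j$ of weight $-w_j\leq0$, and each $R_\lambda$ is weakly equivariant.

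As $d>0$, the function $f$ vanishes on $\wt Y^-$. Hence $(\wt Y^-\hookrightarrow\wt Y)^!k_*=0$, and \eqref{Braden} gives $r^+_!(R_\lambda|_{\wt Y^+})=0$. The coordinates $u_j$ of negative weight vanish on $\wt Y^+$, so $r^+$ preserves $u$. By base change to $\{u=0\}$, we get $r_!((\zeta^*R_\lambda)|_{Y^+})=0$.

By Lemma \ref{Wang}, $\mathsf m-\lambda$ is invertible on the stalks of $r_!(\DD(F)|_{Y^+})$ for every $\lambda\in\CC^*$. These stalks are finite-dimensional and $\mathsf m$ is invertible, so they vanish.
\end{proof}

\subsection{The criteria}
\begin{proof}[Proof of Theorem \ref{Criteria}]
(1) For $y\in Z_0$, the function $|f|/\|s\|$ is unbounded near $y$ exactly when $\zeta(y)$ lies in the closure of $k(Y^\circ)$. If this never happens, then $\DD=0$ by \eqref{defect}.

If it happens at $y$, choose an irreducible curve $C\subset\wt Y$ through $\zeta(y)$ that meets $k(Y^\circ)$. Let $F$ be the extension by zero of the constant sheaf on $k^{-1}(C)\cap Y^\circ$. The Milnor fibre of $f|_C$ at $\zeta(y)$ is a nonempty finite subset of $k(Y^\circ)$, so $\DD(F)_y\neq0$.

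(2) Suppose that the zero scheme is smooth. \'Etale locally, and in a suitable frame, we have $Y=Z\times\AA^l$ and $s=(x_1,\dots,x_l,0,\dots,0)$. A translation of $t$ changes $f$ by an arbitrary element of $(x_1,\dots,x_l)$. So, as in \cite{COZZ}, we may assume that $f$ is pulled back from $Z$. The closed embedding
\[
Z\times\AA^l\to\wt Y,\qquad(y,u)\mapsto\big((y,f(y)u),(u,0)\big)
\]
has image containing $\{f\neq0\}$. By (V2) and (V1), $\pb_\zeta$ is invertible on the constant sheaf.

Conversely, suppose that the zero scheme is singular at $y$. Order the components of $s$ so that $ds_1(y),\dots,ds_l(y)$ form a basis of the span $A$ of all the $ds_j(y)$. Near $y$, the subvariety $Y_1=\{s_1=\dots=s_l=0\}$ is smooth and contains $Z$. The set $Z$ is not a neighbourhood of $y$ in $Y_1$, since otherwise the zero scheme would equal $Y_1$ near $y$. So $\QQ_Z$ is not locally constant on $Y_1$ near $y$. Its singular support in $T^*Y_1$ is closed and conic, and therefore contains a nonzero covector at $y$. Any lift $\xi\in T_y^*Y$ of this covector lies in the singular support $\Lambda\subset T^*Y$ of $\QQ_Z$, and $\xi\notin A$.

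Embed $Y$ in an affine space with $y$ at the origin. Let $f$ be the sum of a linear form inducing $\xi$ and a general quadratic form. At any $y'\neq y$, the differentials of quadratic forms fill out $T^*_{y'}Y$. Since $\Lambda$ is Lagrangian, a dimension count shows that the graph of $df$ meets $\Lambda$ in a finite set. This set contains $(y,\xi)$.

At such an isolated intersection, the vanishing cycles of a perverse sheaf have dimension equal to the local intersection number of its characteristic cycle with the graph of $df$; see \cite{Ma}. This number is positive for at least one perverse cohomology sheaf of $\QQ_Z$. Hence the target of $\dr_{\QQ_Y}$ has nonzero stalk at $y$. The source has zero stalk at $y$: as $\xi\notin A$, the function $g$ has no critical point in $\rho^{-1}(y)$.

(3) When $m=1$, the map $\zeta$ is locally the inclusion of the zero set of one function. So $F^\circ$ is perverse, and $\zeta^*$ has perverse amplitude $[-1,0]$. By \eqref{defect}, $\DD(F)$ lies in perverse degrees $-1$ and $0$. As $k$ is an affine open embedding, $R_\lambda$ is perverse, so ${}^p\Ho^{-2}(\zeta^*R_\lambda)=0$.

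By Lemma \ref{Wang}, $\mathsf m-\lambda$ is injective on ${}^p\Ho^{-1}\DD(F)$ for all $\lambda\in\CC^*$. An automorphism of a nonzero perverse sheaf has an eigenvalue, so ${}^p\Ho^{-1}\DD(F)=0$. Thus $\DD(F)$ is perverse. The last claim follows from \eqref{triangle}, because a nonzero perverse sheaf has nonzero Euler characteristic at a general point of its support.
\end{proof}

For constant coefficients, part (3) takes a form modelled on A'Campo's formula \cite{AC}. Let $m=1$, let $Y$ be smooth and connected, and let $f$ and $s$ be nonzero. Choose a log resolution $h\colon Y_1\to Y$ of $fs$ that is an isomorphism over $Y^\circ$ and makes the ideal $(f,s)$ invertible. Let $D_l$ be the components of $\{fs=0\}$ in $Y_1$, and let $D_l^\circ$ be the part of $D_l$ lying on no other component. Write $a_l$ and $b_l$ for the orders of $s$ and $f$ along $D_l$.

\begin{corollary}\label{ACampo}
The map $\dr_{\QQ_Y}$ is an isomorphism if and only if
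\[
\sum_{l\colon a_l>b_l}b_l\,\chi\big(D_l^\circ\cap h^{-1}(y)\big)=0\qquad\text{for all }y\in Z_0 .
\]
\end{corollary}
\begin{proof}
We show that the sum is $-\chi(\DD(\QQ_Y)_y)$. Since $\DD(\QQ_Y)\cong h_*\DD(\QQ_{Y_1})$, it suffices to compute at each $y_1\in h^{-1}(y)$. If $s$ divides $f$ at $y_1$, the stalk vanishes. Otherwise $s=fu_0$ with $u_0(y_1)=0$. The stalk is then $\HO^{*-1}(M,M\cap\{u_0=0\})$, where $M$ is the Milnor fibre of the monomial $f$.

If some $D_l$ through $y_1$ has $b_l=0$, then both spaces retract onto $M\cap D_l$, and the stalk vanishes. If not, then $u_0$ has no zero on $M$. In that case $\chi(M)=b_l$ if $y_1\in D_l^\circ$, and $\chi(M)=0$ if $y_1$ lies on several components.
\end{proof}

For $g=x^b+tx^a$ this recovers the condition $b\geq a$.

\begin{example}\label{HigherRank}
Let $Y=\AA^3$, $f=x_1^2+x_2^2+x_3^2$ and $s=(x_1^3,x_2^3)$. Then $Z_0=\{0\}$, and $g$ is Morse--Bott along $\rho^{-1}(0)$. The source and target of $\dr_{\QQ}$ are $\QQ_{\{0\}}[-7]$ and $\QQ_{\{0\}}[-5]$, which have equal Euler characteristics.

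Next let $Y=\AA^4$, $f=x_1+x_2+x_3+x_4$ and
\[
s=\big((x_1x_2x_3)^2,(x_1x_4)^2,(x_2x_4)^2,(x_3x_4)^2\big).
\]
Then $g$ has no critical points, so the source of $\dr_{\QQ}$ is zero. The complex $\varphi_f\QQ_Z$ is supported at the origin, and computes the reduced cohomology of $Z\cap f^{-1}(1)$. This variety is the disjoint union of a point and a triangle of lines. So the stalk is $\QQ[-1]\oplus\QQ[-2]$, of weight zero and with trivial monodromy. The target of $\dr_\QQ$ is nonzero, although its class in the Grothendieck group vanishes.
\end{example}

\section{Deformed dimensional reduction for moment maps}\label{MomentSec}
We use the notation of Theorem \ref{Moment}, and let $F$ be the pullback of a complex $F_X$ on $X$. The theorem is local on $X$. If $X$ is closed in an affine space, then $f$ extends to an invariant function on the product of that space with $V$. So we may assume that $X$ is an affine space. Put
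\[
B=Y\git G,\qquad\ol B=\ol Y\git G,\qquad q\colon\ol Y/G\to\ol B,\qquad K=q_!\rho^*F .
\]
Let $\varpi\colon\ol B\to B$ be induced by $\rho$, and let $\nu=(\varpi,g)\colon\ol B\to B\times\AA^1$. Write $c$ for the coordinate on $\AA^1$. The main step is to show that $\nu$ behaves on $K$ like a proper map.

\begin{proposition}\label{Tame}
The morphism $\pf_\nu\colon\nu_!\varphi_gK\to\varphi_c\nu_!K$ is an isomorphism.
\end{proposition}

\subsection{Vanishing cycles at infinity}
We homogenize the graph of $g$. On $M=X\times V\times\fg\times\AA^2$, with coordinates $(x,v,t,\tau,c)$, consider the invariant function
\[
\Psi=\langle\mu(v),t\rangle+\tau\,(f(x,v)-c).
\]
Let $F_M$ be the pullback of $F_X$ to $\{\Psi=0,\ \tau\neq0\}$, extended by zero to $M$. Let $K_M=(M/G\to M\git G)_!F_M$.

\begin{lemma}\label{Infinity}
The stalks of $\varphi_cK_M$ vanish at all points with $\tau=0$.
\end{lemma}
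\begin{proof}
We may assume that $c=0$ at the point in question. Let $\xi=(x_0,v_0,t_0,0,0)\in M$ lie on the closed orbit over it. The stabilizer $H$ of $\xi$ is reductive. Write $\mu_t=\langle\mu,t\rangle$. The moment map equation says that $d\mu_t$ is the contraction of the symplectic form $\Omega$ with the vector field of $t$.

\emph{Step 1: the smooth case.} Suppose that $\mu(v_0)\neq0$, or that the vector field of $t_0$ is nonzero at $v_0$. Then $\{\Psi=0\}\to X\times\AA^2$ is smooth at $\xi$. The locus where it is smooth is open and invariant, so it contains the whole fibre of $M\to M\git G$ through $\xi$. On this locus, $F_M$ is the pullback of a complex on $X\times\AA^2$ that is constant in $c$. So $\varphi_cF_M$ vanishes there, and we conclude by \eqref{Kinjo} and base change.

From now on, $\mu(v_0)=0$ and $t_0\in\Lie(H)$.

\emph{Step 2: change of chart.} Let $M'$ be a smooth affine $H$-variety with a fixed point $\xi'$. Let $M'\to M$ be an $H$-equivariant map sending $\xi'$ to $\xi$, such that $G\times^HM'\to M$ is \'etale at $(1,\xi')$. By Luna's fundamental lemma \cite{Lu}, the map $M'\git H\to M\git G$ is \'etale near the image of $\xi'$, and there $M'/H$ is the base change of $M/G$. So we may compute our stalk on $M'\git H$, using the pullbacks of $x$, $\tau$, $c$ and $\Psi$.

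The same holds for any equivariant map between two smooth affine $H$-varieties with fixed base points, if it is \'etale at the base point and respects $x$, $\tau$, $c$ and $\Psi$. We also shrink to invariant affine neighbourhoods of the base point without comment.

\emph{Step 3: a central torus.} The group $H$ centralizes $t_0\in\Lie(H)$ and is reductive, so $t_0$ is semisimple. Let $L\subset G$ be its centralizer, with Lie algebra $\fl$. Let $T$ be the smallest algebraic subgroup with $t_0\in\Lie(T)$. It is a torus, contained in $H$ and central in $L$; it is trivial if $t_0=0$.

The orbit $Lv_0$ is closed, since $G(v_0,t_0)$ is closed, and the stabilizer of $v_0$ in $L$ is $H$. Let $S\subset V$ be a smooth affine Luna slice for $L$ at $v_0$. The map $G\times^L\fl\to\fg$ is \'etale at $(1,t_0)$. By Step 2, we may replace $M$ by the $H$-variety $X\times S\times\fl\times\AA^2$.

Let $S_0$ be the component of $S^T$ through $v_0$. Write $T_{v_0}S=T_{v_0}S_0\oplus U$, where $U$ is the sum of the nontrivial weight spaces of $T$. Since $T$ acts trivially on $\fl$, the space $U$ is also a complement to $(T_{v_0}V)^T$ in $T_{v_0}V$. By minimality of $T$, the kernel of $t_0$ on $T_{v_0}V$ is $(T_{v_0}V)^T$. The moment map equation now has two consequences.
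\begin{enumerate}[(a)]
\item The Hessian of $\mu_{t_0}$ at its critical point $v_0$ is $\pm\Omega(t_0\,\cdot\,,\cdot)$, so it is nondegenerate on $U$. Let $\mathsf Q$ be half of its restriction to $U$.
\item The function $\mu_{t_0}$ is locally constant on $V^T$, so it vanishes on $S_0$.
\end{enumerate}

\emph{Step 4: an equivariant Morse lemma.} Choose an $H$-equivariant map $(w_0,w)\colon S\to T_{v_0}S_0\oplus U$ that sends $v_0$ to $0$ and has the identity as its differential there. Replace $S$ by a neighbourhood of $(v_0,v_0)$ in the fibre product of $w_0$ and $w_0|_{S_0}$. After shrinking, $S_0$ is cut out by $w$, and the second projection gives an equivariant retraction onto $S_0$. Together with $w$, this retraction defines a map to $S_0\times U$ that is \'etale at $v_0$.

Put $M_0=X\times S_0\times\fl\times\AA^2$, and let $\Psi_0$ be the pullback of $\Psi|_{M_0}$ along the retraction. Let $J$ be the ideal generated by the components of $w$. The function $\Psi-\Psi_0$ lies in $J$ and is $H$-invariant. Since $(J/J^2)^T=0$, it lies in $J^2$. As $H$ is reductive, we can write
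\[
\Psi=\Psi_0+\mathsf Q(Aw,w),
\]
where $A$ is an equivariant map to the $\mathsf Q$-self-adjoint endomorphisms of $U$. By (a), $A=1$ at the base point.

Squaring of self-adjoint endomorphisms is equivariant, and is \'etale at $1$. After base change along it, we have $A=R^2$, with $R$ self-adjoint, equivariant, and equal to $1$ at the base point. The retraction and $Rw$ define an equivariant map to $M_0\times U$ that is \'etale at the base point. By Step 2, we may replace $M$ by $M_0\times U$. Using (b), the function $\Psi$ on this variety is
\begin{equation}\label{model}
\Psi=\mathsf Q(w,w)+\langle\mu(v),t-t_0\rangle+\tau\,(f(x,v)-c),\qquad v\in S_0,\ t\in\fl,\ w\in U .
\end{equation}

\emph{Step 5: contraction.} Give $x$, $v$ and $c$ weight $0$, give $w$ weight $1$, and give $t-t_0$ and $\tau$ weight $2$. Whatever $f$ is, the function \eqref{model} is homogeneous of weight $2$. This $\GG_m$-action commutes with $H$ and fixes the base point. It descends to a contracting action on $(M_0\times U)\git H$, for which $K_M$ is equivariant and $c$ is invariant. On the fixed locus we have $\tau=0$, so $K_M$ restricts to zero there. By Lemma \ref{Contract}, so does $\varphi_cK_M$.
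\end{proof}

\begin{proof}[Proof of Proposition \ref{Tame}]
Let $N=\Psi^{-1}(0)\git G$. Scaling $(t,\tau)$ defines a contracting $\GG_m$-action on $N$, with limit map $r\colon N\to B\times\AA^1$. The map $(y,t,\tau,c)\mapsto((y,t/\tau),\tau)$ identifies the open subset $\{\tau\neq0\}$ of $N$ with $\ol B\times\GG_m$, and identifies $c$ with $g$. Let $j$ be the inclusion of this subset, and $\pr$ its projection to $\ol B$. Then $K_M=j_!\pr^*K$ and $rj=\nu\pr$.

Lemma \ref{Infinity} says that $\pf_j$ is invertible on $\pr^*K$. Lemma \ref{Contract} says that $\pf_r$ is invertible on $K_M$. So $\pf_{\nu\pr}$ is invertible on $\pr^*K$. By (V1), $\pf_\nu$ is invertible on $\pr_!\pr^*K\cong K[-1]\oplus K[-2]$, and hence on $K$.
\end{proof}

\subsection{The reduction isomorphism}
\begin{proof}[Proof of Theorem \ref{Moment}]
Let $K_Z=q_!i_*i^*\rho^*F$, and complete the restriction map to a triangle
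\begin{equation}\label{KZ}
K'\longrightarrow K\longrightarrow K_Z\longrightarrow .
\end{equation}
By \eqref{Kinjo}, the map $p_!\dr_F$ is obtained by applying $\varpi_!\varphi_g$ to $K\to K_Z$. It therefore suffices to show that $\nu_!\varphi_gK'=0$.

The complex $K_Z$ is supported on $\ol Z\git G$, where $g=f$. There, $\nu$ is the limit map for the scaling of $t$, followed by the closed embedding given by the graph of $f$. By Lemma \ref{Contract}, $\pf_\nu$ is invertible on $K_Z$. By Proposition \ref{Tame} it is invertible on $K$. Hence $\nu_!\varphi_gK'\cong\varphi_c\nu_!K'$.

Finally, $(\rho,g)\colon\ol Y\setminus\ol Z\to(Y\setminus Z)\times\AA^1$ is an equivariant bundle of affine spaces. So $\nu_!K'$ is pulled back from $B$, and $\varphi_c\nu_!K'=0$.
\end{proof}

\begin{example}\label{SL2}
Let $\mathrm{SL}_2$ act on $V=\CC^2\otimes\CC^3$, where $\CC^3$ carries the standard symmetric form. A point of $V$ is a pair $(v,w)$ of vectors in $\CC^3$, and in a suitable basis $\mu=(v\cdot v,v\cdot w,w\cdot w)$. Let $f=v_1w_2-v_2w_1$.

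On $Z$ the vectors $v$ and $w$ span an isotropic subspace, so they are proportional and $f=0$. The target of $\dr_{\QQ}$ is therefore $\QQ_Z[-6]$. Over the point $v=(1,0,\sqrt{-1})$, $w=0$ of $Z$, we have $\partial g/\partial w=(0,1,0)+t_2v\neq0$ for all $t$. So the source has zero stalk there, and $\dr_\QQ$ is not an isomorphism on the stack $V/\mathrm{SL}_2$.
\end{example}

\section{Applications}\label{Apps}
\subsection{BPS sheaves of tripled quivers}
Let $P$ be the intersection complex of $\Msp_\gamma(\wt Q)$, normalized to be generically $\QQ$ in degree zero. For a potential $W$ on $\wt Q$, the BPS sheaf of \cite{DM} is
\[
\BPS_{\wt Q,W,\gamma}=\phim{\Tr(W)}P\otimes\LLL^{-\dim\Msp_\gamma(\wt Q)/2}
\]
if $\wt Q$ has a simple module of dimension $\gamma$, and is zero otherwise. Let $l\colon\Msp_\gamma(\ol Q)\times\AA^1\to\Msp_\gamma(\wt Q)$ be the map that lets all the $\omega_j$ act by one scalar. By \cite[Lem.4.1]{Da23}, there is a monodromic mixed Hodge module $\BPS_{\Pi_Q,\gamma}$ with $\BPS_{\wt Q,\wt W,\gamma}\cong l_*(\BPS_{\Pi_Q,\gamma}\boxtimes\QQ_{\AA^1})\otimes\LLL^{-1/2}$. In particular
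\begin{equation}\label{undeformed}
\varpi_!\BPS_{\wt Q,\wt W,\gamma}\cong\BPS_{\Pi_Q,\gamma}\otimes\LLL^{1/2},
\end{equation}
and this complex lies in a single cohomological degree.

\begin{proof}[Proof of Theorem \ref{Preproj}]
We apply \S\ref{MomentSec} with $X$ a point, $V$ the space of $\gamma$-dimensional representations of $\ol Q$, $G=\mathrm{GL}_\gamma$ and $f=\Tr(W')$. Then $\langle\mu,t\rangle=\Tr(\wt W)$, $Z/G=\Mst_\gamma(\Pi_Q)$ and $\dim G=\gamma\cdot\gamma$. Applying $\HO_c$ to Theorem \ref{Moment} gives \eqref{PP1}.

For \eqref{PP2} we may assume that simple modules exist, as otherwise both sides vanish. The complex $K=q_!\QQ$ is pure, and so is a direct sum of shifted simple Hodge modules \cite[Thm.5.1]{KiD}. Since $q$ is generically a $\GG_m$-gerbe, $P$ is a direct summand of $K$, up to shift and Tate twist. By Proposition \ref{Tame}, $\pf_\nu$ is invertible on $P$.

Put $\nu_0=(\varpi,\Tr(\wt W))$. Then $\nu$ is $\nu_0$ followed by the translation $c\mapsto c+f$. Hence
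\[
\varpi_!\phim gP\cong\Theta_f(\nu_{0!}P),\qquad\Theta_f:=(B\times\AA^1\to B)_!\,\phim{c+f}.
\]
The functor $\Theta_f$ is exact, because $\{c+f=0\}$ maps isomorphically to $B$. It kills complexes pulled back from $B$. On complexes supported on $B\times\{0\}$ it is $\phim f$.

Now apply $\nu_{0!}$ to the triangle \eqref{KZ}, which does not depend on $f$. The first term becomes a pullback from $B$, and the third is supported on $B\times\{0\}$. So $\Ho^n(\nu_{0!}K)$ has a subobject killed by every $\Theta_f$, with quotient supported on $B\times\{0\}$. Intersecting with a direct summand, we see that each $\Ho^n(\nu_{0!}P)$ has the same property. Let $C^n$ be the corresponding quotient, a mixed Hodge module on $B$. Then
\[
\Ho^n(\varpi_!\phim gP)\cong\phim fC^n\qquad\text{for every invariant }f,
\]
with $C^n$ independent of $f$. Taking $f=0$ gives $C^n\cong\Ho^n(\varpi_!\phim{\Tr(\wt W)}P)$. By \eqref{undeformed}, at most one $C^n$ is nonzero. Hence $\varpi_!\phim gP\cong\phim f\varpi_!\phim{\Tr(\wt W)}P$, and \eqref{PP2} follows from \eqref{undeformed}.
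\end{proof}

\subsection{The three loop quiver}
The next statement removes both the quasihomogeneity and the purity hypothesis from the generalized Cazzaniga--Morrison--Pym--Szendr\H oi formula of \cite[Cor.7.1]{DP}.

\begin{corollary}
Let $\wt Q$ be the quiver with one vertex and loops $x_1,x_2,x_3$. Let $\alpha\in\CC\langle x_2,x_3\rangle$ be arbitrary, with Abelianization $\eta$, and let $W=x_1[x_2,x_3]+\alpha$. Then for all $n\geq1$,
\[
\HO_c\big(\Msp_n(\wt Q),\BPS_{\wt Q,W,n}\big)\cong\HO_c\big(\AA^2,\phim{n\eta}\QQ_{\AA^2}\big)\otimes\LLL^{-1/2}.
\]
In particular the BPS cohomology depends only on $\eta$ and $n$, and its graded dimension is independent of $n$.
\end{corollary}
\begin{proof}
Let $Q$ be the Jordan quiver, and let $\Delta_n\colon\AA^2\to\Msp_n(\ol Q)$ be the inclusion of the pairs of scalar matrices. Then $\BPS_{\Pi_Q,n}\cong\Delta_{n*}\QQ_{\AA^2}\otimes\LLL^{-1}$ by \cite{Da23}, as recalled in \cite[Sec.7.2]{DP}. Since $\Tr(\alpha)\circ\Delta_n=n\eta$, the result follows from \eqref{PP2}.
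\end{proof}

\end{document}
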